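\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcU}{\mathcal{U}}
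\newcommand{\mcV}{\mathcal{V}}
\newcommand{\pH}{{}^{\mathfrak{p}}\mathcal{H}}
\newcommand{\pD}{{}^{\mathfrak{p}}D}

\title[Semi-abelian varieties and toric manifolds]{Topological characterizations of semi-abelian varieties and toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F45, 32S60, 14M25, 14L30}

\begin{document}

\begin{abstract}
Liu, Maxim and Wang asked for conditions on the cohomology jump loci of a smooth quasi-projective variety $X$ which are necessary and sufficient for its Albanese map to be an isomorphism.
We prove that this happens exactly when the jump loci are finite and $\dim X \le \dim \Alb(X)$, with no properness assumption.
We also prove that a morphism from a smooth variety to a smooth closed subvariety of a semi-abelian variety is an isomorphism if the two have equal dimension and the morphism is an integral homology equivalence.
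As an application, we characterize projective toric $n$-folds by an action of the finite group $(\mbZ/p)^n$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $X$ be a smooth complex quasi-projective variety.
Its Albanese map $\alb \colon X \to \Alb(X)$ is the universal morphism to a semi-abelian variety, that is, to an extension of an abelian variety by an algebraic torus.
The union of the {\it cohomology jump loci} of $X$ is the set
\[
\mcV(X) := \{ L \in \Char(X) \mid H^*(X,L) \ne 0 \},
\]
where $\Char(X) = \Hom(H_1(X,\mbZ),\mbC^*)$ is the group of rank one local systems.
If $X$ is semi-abelian, then $\mcV(X) = \{1\}$ and $X$ is homotopy equivalent to a compact torus.
This paper is concerned with the converses.

We first review what is known.
Catanese proved that a compact K\"ahler manifold with the integral cohomology ring of a torus is a complex torus (see \cite{Cat}).
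Debarre, Jiang and Lahoz \cite{DJL} showed that rational cohomology does not suffice.
For open varieties there are characterizations by the logarithmic Kodaira dimension and plurigenera, for which we refer to \cite{Fuj} and \cite{BT}.
On the topological side, the closest results are due to Liu, Maxim and Wang.

\begin{Thm}[{\cite[Proposition 7.7 and Corollary 7.4]{LMW21}}] \label{thm:prev}
Let $X$ be a smooth quasi-projective variety.
\begin{enumerate}
\item If $\alb$ is proper and $X$ is homotopy equivalent to a compact torus, then $X$ is a semi-abelian variety.
\item If $\mcV(X)$ has an isolated point in the identity component of $\Char(X)$, then $\alb$ is dominant.
\end{enumerate}
\end{Thm}

In \cite[Section 4.3]{LMW20} they pose the problem of finding necessary and sufficient conditions on the jump loci for $\alb$ to be an isomorphism, a dominant map, or a submersion.
The difficulty with a non-proper map is that it can contract some subvarieties and miss others, and the effects on homology might cancel.
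We show that they do not, and so solve the problem for isomorphisms.

\begin{Thm} \label{thm:main}
Let $X$ be a smooth quasi-projective variety such that $\dim X \le \dim \Alb(X)$.
The following conditions are equivalent.
\begin{enumerate}
\item The Albanese map of $X$ is an isomorphism.
\item $\mcV(X)$ meets the identity component of $\Char(X)$ in a finite set.
\item The Albanese map induces an isomorphism on integral homology.
\item $X$ is homotopy equivalent to a compact torus.
\end{enumerate}
\end{Thm}

The inequality is obviously necessary for (1).
It cannot be dropped, since $X$ and $X \times \mbA^1$ have the same jump loci.
It holds under the assumptions of Theorem \ref{thm:prev}(1), because a complete curve in a fiber of $\alb$ would give a non-zero class in $H_2(X,\mbQ)$ killed by $\alb_*$.

Two ingredients of the proof are of independent interest.
The first strengthens Theorem \ref{thm:prev}(2).

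\begin{Thm} \label{thm:surj}
Let $X$ be a smooth quasi-projective variety.
If $\mcV(X)$ has an isolated point, then the Albanese map of $X$ is surjective.
\end{Thm}

The second applies to many more targets, for example to the complement of any essential hyperplane arrangement.

\begin{Thm} \label{thm:equiv}
Let $Y$ be a smooth closed subvariety of a semi-abelian variety, and let $X$ be a smooth quasi-projective variety with $\dim X = \dim Y$.
A morphism $f \colon X \to Y$ which induces an isomorphism on integral homology is an isomorphism.
\end{Thm}

Our application concerns toric manifolds.
Ishida and Karshon \cite{IK} proved that a compact connected complex $n$-manifold is toric if $(S^1)^n$ acts on it faithfully by biholomorphisms and has a fixed point.
We show that, when there is no odd cohomology, a finite group with enough fixed points has the same effect.
No assumption is made on the canonical class, and the prime may be small compared with the dimension.

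\begin{Thm} \label{thm:toric}
Let $p$ be a prime and let $X$ be a smooth projective variety of dimension $n$ with $H_1(X,\mbZ) = 0$ and $H^{\mathrm{odd}}(X,\mbF_p) = 0$.
Suppose that $G = (\mbZ/p)^n$ acts faithfully on $X$ and that the number of fixed points equals the Euler characteristic $\chi(X)$.
If $p = 2$, suppose also that $H^{\mathrm{odd}}(X^H,\mbF_2) = 0$ for every subgroup $H \subset G$.
Then $X$ is a toric variety and $G$ is the $p$-torsion subgroup of its torus.
\end{Thm}

Conversely, every smooth projective toric variety satisfies these assumptions for every $p$.

\section{Preliminaries and the plan of the proof} \label{sec:prelim}

\subsection{Notation and conventions}

Varieties are irreducible and quasi-projective over $\mbC$, and they carry the classical topology.
We use the standard facts that $\alb$ identifies $\pi_1(\Alb(X))$ with $H_1(X,\mbZ)/\text{torsion}$ (see \cite{Fuj}), and hence identifies $\Char(\Alb(X))$ with the identity component of $\Char(X)$.

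A {\it complex} is a bounded, algebraically constructible complex of sheaves of $\mbC$-vector spaces.
Our reference for perverse sheaves is \cite{BBD}.
A {\it constituent} of a complex $K$ is a simple subquotient of one of its perverse cohomology sheaves $\pH^j(K)$.
If $W$ is an irreducible local system on a smooth dense open subset of a closed subvariety $Z$, then $\IC(W)$ denotes the associated simple perverse sheaf with support $Z$.
We write $\IC_Z$ when $W$ is trivial.
The constituents of the restriction of $K$ to an open set are the non-zero restrictions of the constituents of $K$.

The letter $T$ denotes a semi-abelian variety, written multiplicatively.
If $S \subset T$ is a semi-abelian subvariety, then $\pi_1(S)$ is a direct summand of $\pi_1(T)$ with quotient $\pi_1(T/S)$.
The subgroup $\pi_1(S)$ determines $S$.
For a complex $K$ on $T$ we put
\[
\Sigma(K) := \{ M \in \Char(T) \mid H_c^*(T, K \otimes M) \ne 0 \}.
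\]
By semicontinuity, this set is Zariski closed.
We call $K$ {\it acyclic} if $1 \notin \Sigma(K)$.

\subsection{Simple perverse sheaves on a semi-abelian variety}

We need two results from the literature.
For algebraic tori they go back to Gabber and Loeser \cite{GL}; for abelian varieties see \cite{KW}.
We state the first with compact supports, which is equivalent to the usual form by Verdier duality.

\begin{Thm}[{\cite[Theorem 2.1]{Kr}, \cite[Theorem 1.1]{LMW19}}] \label{thm:GV}
Let $P$ be a perverse sheaf on $T$.
For $M$ in a dense Zariski open subset of $\Char(T)$, we have $H^j_c(T,P \otimes M) = 0$ for all $j \ne 0$.
\end{Thm}

\begin{Thm}[{\cite[Theorem 5.5]{LMW21}}] \label{thm:str}
Let $P$ be a simple perverse sheaf on $T$ with $\chi(T,P) = 0$.
Then there are a semi-abelian subvariety $S \subset T$ of dimension $s > 0$, a local system $L \in \Char(T)$ and a simple perverse sheaf $P'$ on $T/S$ such that
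\begin{equation} \label{eq:str}
P \cong L \otimes \pi^* P' [s] \quad \text{and} \quad \chi(T/S,P') \ne 0,
\end{equation}
where $\pi \colon T \to T/S$ is the projection.
\end{Thm}

If we allow $S = \{1\}$, then every simple perverse sheaf has the form \eqref{eq:str}.

\begin{Lem} \label{lem:simple}
Let $P$ be as in \eqref{eq:str}, with $s \ge 0$.
\begin{enumerate}
\item $\Sigma(P) = \{ M \mid (L \otimes M)|_S \text{ is trivial} \}$.
In particular, $\Sigma(P)$ is a translate of the torus $\Char(T/S)$.
\item For general $M \in \Sigma(P)$, the group $H^j_c(T,P \otimes M)$ is zero for $j > s$ and non-zero for $j = s$.
\item If $P$ is acyclic, then $H^*(T,P) = 0$ as well.
\end{enumerate}
\end{Lem}

\begin{proof}
If $(L \otimes M)|_S$ is non-trivial, then $R\pi_!(L \otimes M) = 0$, so $M \notin \Sigma(P)$ by the projection formula.

Otherwise $L \otimes M = \pi^* M'$ with $M' \in \Char(T/S)$.
The sheaves $R^b\pi_!\mbC$ are constant, since $\pi$ is a principal bundle under a connected group.
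For general $M'$, Theorem \ref{thm:GV} and the Leray spectral sequence give
\[
H^j_c(T,P \otimes M) \cong H^0_c(T/S,P' \otimes M') \otimes H_c^{j+s}(S,\mbC).
\]
The first factor has dimension $\chi(T/S,P') \ne 0$.
This proves (2), and (1) follows because $\Sigma(P)$ is closed.

The Verdier dual of $P$ has the form \eqref{eq:str} with the same $S$ and with $L^{-1}$ in place of $L$.
Hence (3) follows from (1).
\end{proof}

\subsection{Two methods of exclusion}

The first method says that constituents cannot cancel each other's cohomology.
For algebraic tori this is a consequence of the exactness of the Mellin transform \cite[Theorem 3.4.1]{GL}.
For perverse sheaves on abelian varieties, compare \cite{KW}.
We give a direct proof in the generality we need.

\begin{Prop} \label{prop:nocancel}
For every complex $K$ on $T$, the set $\Sigma(K)$ is the union of the sets $\Sigma(P)$, where $P$ runs over the constituents of $K$.
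In particular, every constituent of an acyclic complex is acyclic.
\end{Prop}

\begin{proof}
Long exact sequences show that $\Sigma(K)$ is contained in the union.
For the converse, let $\Sigma_0$ be maximal under inclusion among the finitely many irreducible sets $\Sigma(P)$.
Since $\Sigma(K)$ is closed, it suffices to show that it contains a general point $M$ of $\Sigma_0$.

Call a constituent $P$ {\it active} if $\Sigma(P) = \Sigma_0$.
By maximality, $H_c^*(T,P \otimes M) = 0$ if $P$ is not active.
By Lemma \ref{lem:simple}(1), all active constituents have the same subgroup $S$.
They therefore satisfy Lemma \ref{lem:simple}(2) with one and the same $s$.
It follows that $H_c^j(T,Q \otimes M) = 0$ for $j > s$ whenever $Q$ is a subquotient of some $\pH^b(K)$.

Let $m$ be the largest integer such that $Q := \pH^m(K)$ has an active constituent.
A composition series gives $Q_0 \subset Q_1 \subset Q$ such that $Q_1/Q_0$ is active and $Q/Q_1$ has no active constituent.
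We obtain a surjection
\[
H^s_c(T,Q \otimes M) \cong H^s_c(T,Q_1 \otimes M) \longrightarrow H^s_c(T,(Q_1/Q_0) \otimes M) \ne 0.
\]
Now consider the spectral sequence
\[
E_2^{a,b} = H^a_c(T,\pH^b(K) \otimes M) \Longrightarrow H_c^{a+b}(T,K \otimes M).
\]
Its terms vanish if $a > s$ or $b > m$, and $E_2^{s,m} \ne 0$.
This corner term survives, so $M \in \Sigma(K)$.
\end{proof}

The second method finds constituents by looking at stalks.
Recall that $F \in \pD^{\le m}$ means that the support of $\mcH^j(F)$ has dimension at most $m-j$ for every $j$.

\begin{Lem} \label{lem:stalk}
Let $F \in \pD^{\le m}$ be a complex on a variety, and let $Z$ be a closed subvariety of dimension $z$.
Suppose that the restriction of $\mcH^{m-z}(F)$ to a dense open subset of $Z$ surjects onto the constant sheaf $\mbC$.
Then $\IC_Z$ is a constituent of $F$.
\end{Lem}

\begin{proof}
Let $i$ be the inclusion of $Z$.
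After deleting a proper closed subset of $Z$, we may assume that $Z$ is smooth, that the surjection is defined on $Z$, and that the cohomology sheaves of $i^*F$ are locally constant.
They vanish in degrees greater than $m-z$, so there is a non-zero morphism $i^*F \to \mbC_Z[z-m]$.
Its adjoint $F \to \IC_Z[-m]$ factors through $\pH^m(F)[-m]$, because $F \in \pD^{\le m}$.
The resulting non-zero morphism $\pH^m(F) \to \IC_Z$ is surjective, as its target is simple.
\end{proof}

\subsection{Plan of the proof} \label{sec:plan}

Let $Y \subset T$ be a smooth closed subvariety of dimension $n$, and let $f \colon X \to Y$ be a morphism from a smooth variety of dimension $n$.
We regard complexes on $Y$ as complexes on $T$.
The trace morphism defines a distinguished triangle
\begin{equation} \label{eq:cone}
Rf_!\mbC_X[n] \longrightarrow \mbC_Y[n] \longrightarrow K_f \xrightarrow{\ +1\ }.
\end{equation}
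By Poincar\'e duality, $M \notin \Sigma(K_f)$ if and only if
\[
f_* \colon H_*(X,f^*M) \to H_*(Y,M|_Y)
\]
is an isomorphism.
Thus $K_f$ is acyclic exactly when $f$ is a rational homology equivalence.

We will show that each way in which $f$ can fail to be an isomorphism gives a constituent of $K_f$ forbidden by Proposition \ref{prop:nocancel}.
Section \ref{sec:bir} excludes contracted and omitted subvarieties when $f$ is birational.
Section \ref{sec:cover} excludes $\deg f > 1$, which proves Theorem \ref{thm:equiv}.
It also gives a variant with rational coefficients.
Theorems \ref{thm:main} and \ref{thm:surj} are proved in Section \ref{sec:alb}, and Theorem \ref{thm:toric} in Section \ref{sec:toric}.

\section{Excluding contracted and omitted subvarieties} \label{sec:bir}

We keep the notation of Section \ref{sec:plan}.

\begin{Lem} \label{lem:noIC}
If $K_f$ is acyclic, then no $\IC_Z$ is a constituent of $K_f$, and $f$ is dominant.
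\end{Lem}

\begin{proof}
For any closed subvariety $Z$ we have $H_c^{\dim Z}(T,\IC_Z) \cong \mbC$.
The first assertion therefore follows from Proposition \ref{prop:nocancel}.
If $f$ were not dominant, then $K_f$ would agree with $\mbC_Y[n]$ on a dense open subset of $Y$, and $\IC_Y$ would be a constituent.
\end{proof}

\begin{Prop} \label{prop:bir}
If $K_f$ is acyclic and $f$ is birational, then $f$ is an isomorphism.
\end{Prop}

\begin{proof}
Put $F = Rf_!\mbC_X[n]$.
By \eqref{eq:cone} and Lemma \ref{lem:noIC}, $F$ has no constituent $\IC_Z$ with $Z \ne Y$.
For $e \ge 0$, let $Y_e$ be the constructible set of points whose fiber has dimension $e$, and put
\[
m := \max \{ 2e + \dim Y_e - n \mid Y_e \ne \emptyset \}.
\]
The stalk of $\mcH^j(F)$ at $y$ is $H_c^{j+n}(f^{-1}(y),\mbC)$.
For $y \in Y_e$ it vanishes unless $j+n \le 2e$, and in that case $\dim Y_e \le m+n-2e \le m-j$.
Hence $F \in \pD^{\le m}$.

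Suppose that the maximum is attained for some $e \ge 1$.
Let $Z$ be a component of the closure of $Y_e$ with $\dim Z = m+n-2e$.
Then $Z \ne Y$ and $\mcH^{m - \dim Z}(F) = R^{2e}f_!\mbC$.
Over a dense open subset of $Z$, this sheaf is the permutation local system on the $e$-dimensional components of the fibers.
Summation maps it onto the constant sheaf.
By Lemma \ref{lem:stalk}, $\IC_Z$ is a constituent of $F$, which is a contradiction.

Thus the maximum is attained only for $e = 0$, and $m = 0$.
For $e \ge 1$ we get
\[
\dim f^{-1}(Y_e) \le e + \dim Y_e \le n-1-e \le n-2.
\]
By Zariski's main theorem, $f$ is a local isomorphism outside a closed subset of $X$ of codimension at least two.
The zero locus of the Jacobian of $f$ has pure codimension one, so it is empty.
Hence $f$ is \'etale and birational, and therefore an open immersion.

Now $K_f = \mbC_{Y \setminus X}[n]$.
Suppose that $Y \setminus X$ is not empty, and let $Z$ be a component of largest dimension.
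Lemma \ref{lem:stalk}, with $\dim Z - n$ in the role of $m$, shows that $\IC_Z$ is a constituent of $K_f$.
This contradicts Lemma \ref{lem:noIC}.
\end{proof}

\section{Excluding coverings} \label{sec:cover}

Throughout this section $K_f$ is acyclic.
By Lemma \ref{lem:noIC}, $f$ is finite and \'etale over a dense open subset $Y^0 \subset Y$.
Let $\mcA$ be the local system $f_*\mbC$ on $Y^0$.
Its stalks are the algebras of functions on the fibers, and its monodromy is a transitive permutation representation.
In particular, $\mcA$ is semisimple and contains the trivial local system exactly once.

If $\deg f > 1$, then $\mcA$ has a non-trivial irreducible summand $W$.
Any such $W$ lies in the kernel of the trace, so $\IC(W)$ is a constituent of $K_f$.

\begin{Def}
A {\it presentation} of $W$ is a pair $(S,L)$ with the following properties.
\begin{enumerate}
\item $S \subset T$ is a semi-abelian subvariety with $SY = Y$, and $L \in \Char(T)$.
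\item There are a local system $W'$ on a dense open subset $B \subset Y/S$ and a dense open subset $Y^1 \subset Y^0 \cap \pi^{-1}(B)$ on which $W \cong L \otimes \pi^*W'$.
\end{enumerate}
A presentation is {\it maximal} if $\dim S$ is as large as possible for the given $W$.
\end{Def}

The pair $(\{1\},\mbC)$ is always a presentation.
Deleting a proper analytic subset from a connected complex manifold leaves it connected and induces a surjection on fundamental groups.
This gives two properties of a presentation.
\begin{itemize}
\item[(a)] The homomorphism $\pi_1(Y^1) \to \pi_1(B)$ is surjective.
\item[(b)] For $t \in Y^1$, the group $\pi_1(tS \cap Y^1)$ surjects onto $\pi_1(S)$ and acts on $W$ by the scalar character $L|_S$.
\end{itemize}

\begin{Lem} \label{lem:pres}
Let $(S,L)$ be a maximal presentation of a non-trivial irreducible summand $W$ of $\mcA$.
If $M \in \Char(T)$ and $(L \otimes M)|_S$ is trivial, then $M \in \Sigma(K_f)$.
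In particular, $L|_S$ is non-trivial.
\end{Lem}

\begin{proof}
The local system $W'$ is irreducible.
Since $\pi$ is smooth with connected fibers, we have $\IC(W) \cong L \otimes \pi^*\IC(W')[\dim S]$.
If $\chi(T/S,\IC(W')) = 0$, then Theorem \ref{thm:str}, applied on $T/S$, gives a presentation of $W$ with a larger subgroup.
Hence this Euler characteristic is non-zero, and we have written $\IC(W)$ in the form \eqref{eq:str}.
The assertion follows from Lemma \ref{lem:simple}(1) and Proposition \ref{prop:nocancel}.
\end{proof}

\subsection{Integral homology equivalences}

Integral homology controls the local systems of prime order.

\begin{Lem} \label{lem:prime}
If $f$ is an integral homology equivalence, then $\Sigma(K_f)$ contains no element of prime order.
\end{Lem}

\begin{proof}
Let $M$ have prime order $p$, and let $\zeta$ be a primitive $p$-th root of unity.
Then $M$ is defined over the local ring $R = \mbZ[\zeta]_{(1-\zeta)}$, and it becomes trivial over the residue field $\mbF_p$.
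Up to homotopy, $f$ is an inclusion of finite CW complexes.
The relative chain complex with these twisted coefficients is a bounded complex of finite free $R$-modules.
Its reduction computes $H_*(Y,X;\mbF_p) = 0$.
By Nakayama's lemma the complex is exact, and it stays exact after tensoring with $\mbC$.
\end{proof}

The character in Lemma \ref{lem:pres} need not have prime order.
We reduce to that case by using the multiplication of $\mcA$.

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
By Proposition \ref{prop:bir}, it suffices to prove that $\deg f = 1$.
Suppose otherwise.
Among all non-trivial irreducible summands $W$ of $\mcA$ and all their presentations $(S,L)$, choose one for which $\dim S$ is largest.
The monodromy of $W$ is finite, so by (b) the character $L|_S$ has finite order $N$.
By Lemma \ref{lem:pres}, $N > 1$.
Let $p$ be a prime divisor of $N$ and put $k = N/p$.

The multiplication map $W^{\otimes k} \to \mcA$ is non-zero, because the stalks of $\mcA$ have no non-zero nilpotent elements.
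Let $W_1$ be an irreducible summand of its image.
On $Y^1$, the local system $W_1 \otimes L^{-k}$ is a quotient of $\pi^*({W'}^{\otimes k})$.
By (a), it is pulled back from $B$.
Thus $(S,L^k)$ is a presentation of $W_1$.

The character $L^k|_S$ has order $p$, so $W_1$ is non-trivial by (b).
By our choice of $S$, this presentation of $W_1$ is maximal.
Since $\pi_1(S)$ is a direct summand of $\pi_1(T)$, the character $L^{-k}|_S$ extends to an element $M \in \Char(T)$ of order $p$.
Lemma \ref{lem:pres} gives $M \in \Sigma(K_f)$, contrary to Lemma \ref{lem:prime}.
\end{proof}

\subsection{Rational homology equivalences}

The following open analogue of the phenomenon in \cite{DJL} shows that rational coefficients are not enough in Theorems \ref{thm:main} and \ref{thm:equiv}.

\begin{Ex}
Let $f \colon X \to (\mbC^*)^2$ be the smooth double cover $z^2 = y(1+x)$.
The anti-invariant part of $f_*\mbC$ restricts on each curve $x = \mathrm{const}$ either to zero or to a non-trivial rank one local system.
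It is therefore acyclic, and $f$ is a rational homology equivalence of degree two.
\end{Ex}

One local condition repairs this.
For $\varepsilon > 0$, put
\[
\Omega_{\varepsilon} := \{ x \in (\mbC^*)^n \mid |x_i| < \varepsilon \text{ for all } i \}.
\]
Jelonek \cite{Je} has also used the behavior of a map along the coordinate hyperplanes to force it to be an isomorphism, in the setting of polynomial maps.

\begin{Prop} \label{prop:corner}
Let $X$ be a smooth variety of dimension $n$ and let $f \colon X \to (\mbC^*)^n$ be a morphism which is a rational homology equivalence.
If $f$ has a continuous section over some $\Omega_{\varepsilon}$, then $f$ is an isomorphism.
\end{Prop}

\begin{proof}
Take $Y = T = (\mbC^*)^n$.
By Proposition \ref{prop:bir}, it suffices to exclude a non-trivial irreducible summand $W$ of $\mcA$.
Let $(S,L)$ be a maximal presentation of such a $W$, and choose $t \in \Omega_{\varepsilon} \cap Y^1$.

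The characteristic function of the given section is a flat section $v$ of $\mcA$ over $\Omega_{\varepsilon} \cap Y^1$.
Since the monodromy is transitive on the fiber, $v_t$ generates $\mcA_t$ as a representation.
Hence the projection $w$ of $v$ to $W$ is non-zero at $t$.

The map $x \mapsto (\log|x_1|,\dots,\log|x_n|)$ makes $tS$ a trivial bundle of compact tori over an affine subspace of $\mbR^n$.
The set $tS \cap \Omega_{\varepsilon}$ is the preimage of a non-empty convex open subset, so its inclusion in $tS$ is a homotopy equivalence.
It follows that $\pi_1(tS \cap \Omega_{\varepsilon} \cap Y^1,t)$ surjects onto $\pi_1(S)$.
This group fixes $w_t$, and by (b) it acts on $W_t$ through $L|_S$.
Thus $L|_S$ is trivial, contrary to Lemma \ref{lem:pres}.
\end{proof}

\section{The Albanese map} \label{sec:alb}

In this section $T = \Alb(X)$, $f = \alb$, $n = \dim X$ and $q = \dim T$.

\begin{proof}[Proof of Theorem \ref{thm:surj}]
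Let $L_0$ be an isolated point of $\mcV(X)$ and put $F = Rf_!(L_0^{-1})$.
By Poincar\'e duality, $M \in \Sigma(F)$ if and only if $L_0 \otimes f^*M^{-1} \in \mcV(X)$.
Hence $1$ is an isolated point of $\Sigma(F)$.

Let $P$ be a constituent of $F$ which is not acyclic.
By Proposition \ref{prop:nocancel}, the irreducible set $\Sigma(P)$ equals $\{1\}$.
By Lemma \ref{lem:simple}(1), this means that $P \cong \mbC_T[q]$.

Let $\mcU$ be the triangulated subcategory generated by $\mbC_T$, and let $\mcN$ be the one generated by the acyclic simple perverse sheaves.
If $P$ is simple and acyclic, then Lemma \ref{lem:simple}(3) and Verdier duality give
\begin{align*}
\Hom(\mbC_T,P[j]) &= H^j(T,P) = 0, \\
\Hom(P,\mbC_T[j]) &= H_c^{2q-j}(T,P)^{\vee} = 0
\end{align*}
for all $j$.
So there are no non-zero morphisms between $\mcU$ and $\mcN$ in either direction.
Direct sums of an object of $\mcU$ and an object of $\mcN$ therefore form a triangulated subcategory.
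It contains every constituent of $F$, so $F \cong F' \oplus F''$ with $F' \in \mcU$ and $F'' \in \mcN$.

We have $F' \ne 0$, because $F$ is not acyclic.
The cohomology sheaves of $F'$ are locally constant, so every stalk of $F$ is non-zero.
The stalk at $t$ is $R\Gamma_c(f^{-1}(t),L_0^{-1})$, and hence no fiber is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (1) implies (2) and (4).
Under (4), $f$ is a map of aspherical spaces which is an isomorphism on fundamental groups, so (3) holds.

Assume (3).
The cone of the trace morphism $Rf_!\mbC_X[2n] \to \mbC_T[2q]$ is acyclic.
By semicontinuity, $H_*(X,f^*M) \cong H_*(T,M) = 0$ for all $M \ne 1$ near $1$.
Thus $1$ is isolated in $\mcV(X)$.
Theorem \ref{thm:surj} and the assumption $n \le q$ give $n = q$.
Now Theorem \ref{thm:equiv} with $Y = T$ gives (1).

Assume (2).
Again $1$ is isolated in $\mcV(X)$, so $f$ is surjective and $n = q$.
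Put $F = Rf_!\mbC_X[n]$.
The set $\Sigma(F)$ is finite.
By Proposition \ref{prop:nocancel} and Lemma \ref{lem:simple}(1), every constituent of $F$ is of the form $L[n]$ with $L \in \Char(T)$.

Choose a dense open subset $T^0$ over which $f$ is finite and \'etale, and put $X^0 = f^{-1}(T^0)$.
For a constituent $L[n]$, the restriction $L|_{T^0}$ is a summand of $f_*\mbC_{X^0}$.
By adjunction, $f^*L$ is trivial on $X^0$.
Since $\pi_1(X^0) \to \pi_1(T)$ is surjective, $L$ is trivial.
The trivial local system occurs only once in $f_*\mbC_{X^0}$, so $f$ is birational and $F \cong \mbC_T[n]$.
The trace morphism is an isomorphism over $T^0$, and hence everywhere.
Thus $K_f = 0$, and Proposition \ref{prop:bir} gives (1).
\end{proof}

\begin{Rem}
We do not give necessary and sufficient conditions for the other two properties in the problem of \cite{LMW20}.
The jump loci alone cannot decide them.
Indeed, a once-punctured elliptic curve and a thrice-punctured projective line are homotopy equivalent.
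The Albanese map of the first is an open immersion, while that of the second is not dominant.
\end{Rem}

\section{Actions of elementary abelian groups} \label{sec:toric}

In this section $X$ and $G$ are as in Theorem \ref{thm:toric}.
We will apply Proposition \ref{prop:corner} to the quotient of the open set on which $G$ acts freely.
The analysis of fixed loci is modeled on that of Masuda and Panov \cite{MP} for compact tori.
Smith theory was applied to the reflection hypersurfaces of $(\mbZ/p)^n$ on affine space by Kraft and Stampfli \cite{KS}.

We write $P(Z)$ for the Poincar\'e polynomial of $H^*(Z,\mbF_p)$ in the variable $t$, and $b(Z)$ for the total dimension.
Equivariant cohomology has coefficients in $\mbF_p$.
We use the following form of Smith theory \cite[Section 3.10]{AP}.
If an elementary abelian $p$-group $H$ acts smoothly on a compact manifold $Z$, then $b(Z^H) \le b(Z)$, with equality if and only if $H_H^*(Z) \to H^*(Z,\mbF_p)$ is surjective.
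In that case $H$ acts trivially on $H^*(Z,\mbF_p)$, and the Poincar\'e series of $H_H^*(Z)$ is $P(Z)/(1-t)^{\operatorname{rank} H}$.

\subsection{Faces}

A {\it face} is a connected component $Z$ of $X^H$ for some subgroup $H \subset G$.
It is smooth and projective.
Faces of dimension $0$, $1$ and $n-1$ are called {\it vertices}, {\it edges} and {\it facets}.
Let $G_Z$ be the subgroup fixing $Z$ pointwise.
Let $Z^{\circ} \subset Z$ be the dense open set of points with stabilizer $G_Z$.
Each face is the disjoint union of the sets $E^{\circ}$, where $E$ runs over the faces it contains.

\begin{Lem} \label{lem:faces}
Let $Z$ be a face of codimension $k$.
\begin{enumerate}
\item $Z$ is $G$-stable and $b(Z) = |Z^G|$.
In particular, $Z$ contains a vertex.
\item Near a point of $Z^{\circ}$ there are analytic coordinates in which $G_Z$ is the group $\mu_p^k$ acting diagonally on the first $k$ coordinates.
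\item $H^{\mathrm{odd}}(Z,\mbF_p) = 0$, and $G$ acts trivially on $H^*(Z,\mbQ)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Summing over the $G$-stable components $Z$ of $X^H$, we have
\[
|X^G| = \sum |Z^G| \le \sum b(Z) \le b(X^H) \le b(X) = \chi(X) = |X^G|.
\]
All the inequalities are equalities, which proves (1).

Near a point of $Z^G$, the action of $G$ is analytically linear and faithful.
It is therefore the diagonal action of $\mu_p^n$, and $Z$ is a coordinate subspace.
Hence $G_Z \cong \mu_p^k$ acts in the standard way on the normal space of $Z$ at this point.
This representation is constant along $Z$, and (2) follows by local linearization.

For (3), suppose first that $p$ is odd.
Let $Z$ be a face with no odd $\mbF_p$-cohomology.
Then $H^*(Z,\mbZ_{(p)})$ is free, and by (1) the group $G$ acts trivially on its reduction.
The kernel of $\GL_r(\mbZ_{(p)}) \to \GL_r(\mbF_p)$ is torsion free, so $G$ acts trivially on $H^*(Z,\mbQ)$.
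For $g \in G$, the Lefschetz formula gives
\[
\chi(Z^g) = \chi(Z) = b(Z) \ge b(Z^g).
\]
Thus $Z^g$ has no odd $\mbF_p$-cohomology either.
Starting from $X$, we reach every face in this way.

For $p = 2$, the first assertion of (3) is an assumption.
The components of $Z^g$ are faces, so the trace of $g$ on $H^*(Z,\mbQ)$ is
\[
\chi(Z^g) = b(Z^g) = |Z^G| = \dim H^*(Z,\mbQ).
\]
Hence $g$ acts trivially.
\end{proof}

\subsection{Betti numbers of the open faces}

For a face $Z$, put $V_Z := Z^{\circ}/G$.
This is a smooth variety.
We denote by $P_{\mathrm{vir}}$ the virtual Poincar\'e polynomial (see \cite[Section 4.5]{Ful}).
It is additive for stratifications and equals the rational Poincar\'e polynomial on smooth projective varieties.
The absolute values of its coefficients sum to at most the dimension of $H_c^*(-,\mbQ)$.

\begin{Lem} \label{lem:betti}
Let $Z$ be a face of dimension $m$.
Then $P(V_Z) = (1+t)^m$, $P_{\mathrm{vir}}(V_Z) = (t^2-1)^m$, and $\dim H^j(V_Z,\mbQ) = \binom{m}{j}$ for all $j$.
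\end{Lem}

\begin{proof}
We use induction on $m$, the case $m = 0$ being clear.
The group $\Gamma = G/G_Z$ has rank $m$.
We compute $H^*_{\Gamma}(Z)$ by the Euler class argument of Atiyah and Bott \cite[Section 13]{AB} and Duflot \cite{Du}.

Let $E \subset Z$ be a face of codimension $k$ in $Z$, and put $\Gamma_E = G_E/G_Z \cong \mu_p^k$.
A complement of $\Gamma_E$ in $\Gamma$ acts freely on $E^{\circ}$, so
\[
H^*_{\Gamma}(E^{\circ}) \cong H^*(B\Gamma_E,\mbF_p) \otimes H^*(V_E,\mbF_p).
\]
Modulo terms of positive degree in the second factor, the equivariant Euler class of the normal bundle of $E^{\circ}$ in $Z$ is $c_1 \cdots c_k \otimes 1$.
Here the $c_i$ are the Chern classes of the standard characters of $\mu_p^k$.
The first factor is a free module over the polynomial ring $\mbF_p[c_1,\dots,c_k]$, so the Euler class is not a zero divisor.

Now attach the strata $E^{\circ}$ in order of increasing codimension.
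Each Gysin map is injective, since its composite with restriction is multiplication by the Euler class.
The Gysin sequences therefore break into short exact sequences.
With Lemma \ref{lem:faces}(1), this gives
\[
\frac{P(Z)}{(1-t)^m} = \sum_{E \subset Z} \frac{t^{2k} P(V_E)}{(1-t)^k}, \qquad k = m - \dim E.
\]
By the induction hypothesis,
\begin{equation} \label{eq:even}
(1-t)^m P(V_Z) = P(Z) - \sum_{E \subsetneq Z} t^{2k}(1-t^2)^{m-k}.
\end{equation}
By Lemma \ref{lem:faces}(3), the right-hand side is an even polynomial of degree at most $2m$ with constant term $1$.
It is divisible by $(1-t)^m$, and being even, also by $(1+t)^m$.
It therefore equals $(1-t^2)^m$, and $P(V_Z) = (1+t)^m$.

By \eqref{eq:even} and Poincar\'e duality on $Z$, we now have
\[
P(Z) = \sum_{E \subset Z} (t^2-1)^{\dim E}.
\]
By Lemma \ref{lem:faces}, $Z/G$ is smooth and projective, and its rational Poincar\'e polynomial is $P(Z)$.
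Additivity and induction give $P_{\mathrm{vir}}(V_Z) = (t^2-1)^m$.
Hence the rational Betti numbers of $V_Z$ sum to at least $2^m$.
They are bounded by the $\mbF_p$-Betti numbers $\binom{m}{j}$, so equality holds in every degree.
\end{proof}

\subsection{Construction of the torus}

Put $Y = X/G$ and $V = V_X$.
By Lemma \ref{lem:faces}(2), $Y$ is smooth and $D = Y \setminus V$ is a simple normal crossing divisor.
Its components $D_1,\dots,D_r$ are the images of the facets.
We identify the faces with their images in $Y$.

Let $\Lambda = \mcO(V)^*/\mbC^*$, let $N = \Hom(\Lambda,\mbZ)$, and let $v_j \in N$ be the order of vanishing along $D_j$.

\begin{Lem} \label{lem:basis}
For each vertex $o$, the $n$ vectors $v_j$ with $o \in D_j$ form a basis of $N$.
\end{Lem}

\begin{proof}
We first note that $H_1(Y,\mbZ) = 0$.
Otherwise $Y$ has a non-trivial connected cyclic \'etale cover.
Since $H_1(X,\mbZ) = 0$, the map $X \to Y$ factors through this cover.
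This is impossible, because its fiber over a vertex is a single point.

It follows that $\Pic(Y)$ is a subgroup of the torsion free group $H^2(Y,\mbZ)$.
The divisor map identifies $\Lambda$ with the kernel of $\bigoplus \mbZ D_j \to H^2(Y,\mbZ)$.
Hence $\Lambda$ is a direct summand of $\bigoplus \mbZ D_j$, so $v_1,\dots,v_r$ generate $N$.
The Gysin sequence and Lemma \ref{lem:betti} show that the rank of $\Lambda$ is $\dim H^1(V,\mbQ) = n$.

Let $N_o \subset N$ be the subgroup generated by the $v_j$ with $o \in D_j$.
By Lemma \ref{lem:faces}, an edge $C$ is isomorphic to $\mbP^1$ and has exactly two vertices $o$ and $o'$.
It lies in $n-1$ facets.
The other components of $D$ meet it only at $o$ and $o'$, and transversally.
Call these components $D_a$ and $D_{a'}$.
A principal divisor has degree zero on $C$, so
\[
v_a + v_{a'} + \sum_{D_j \supset C} (D_j \cdot C)\, v_j = 0.
\]
Hence $N_o = N_{o'}$.

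Next, any two vertices of a face $Z$ are joined by a chain of edges.
This is clear if $m = \dim Z \le 1$.
If $m \ge 2$, then $H^1_c(V_Z,\mbQ) \cong H_{2m-1}(V_Z,\mbQ) = 0$ by Lemma \ref{lem:betti}.
So the union of the proper faces of $Z$ is connected.
Two faces which meet have a common subface, and hence a common vertex.
The claim follows by induction on $m$.

Thus $N_o$ does not depend on $o$.
Every facet contains a vertex, so $N_o$ contains every $v_j$ and equals $N$.
Since $N$ has rank $n$, the $n$ generators of $N_o$ form a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Fix a vertex $o$.
Let $u_1,\dots,u_n \in \mcO(V)^*$ represent the basis of $\Lambda$ dual to the basis in Lemma \ref{lem:basis}.
These functions are local coordinates of $Y$ at $o$, and there $D$ is given by $u_1 \cdots u_n = 0$.
Hence
\[
u = (u_1,\dots,u_n) \colon V \to (\mbC^*)^n
\]
has a holomorphic section over some $\Omega_{\varepsilon}$.
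The inclusion $\Omega_{\varepsilon} \subset (\mbC^*)^n$ is a homotopy equivalence, so $u^*$ is injective on rational cohomology.
By Lemma \ref{lem:betti} it is bijective.
Proposition \ref{prop:corner} now shows that $u$ is an isomorphism.

The map $X^{\circ} \to V$ is a connected \'etale cover with group $(\mbZ/p)^n$.
Thus $X^{\circ}$ is a torus $T$ with coordinates $x_i$ such that $x_i^p = u_i$, and $G$ acts as its $p$-torsion subgroup.

It remains to extend the action of $T$ to $X$.
The form $d\log u_1 \wedge \dots \wedge d\log u_n$ has no zeros on $V$, and up to sign it does not depend on the basis of $\Lambda$.
Applying Lemma \ref{lem:basis} at a vertex of $D_j$, we see that it has a simple pole along every $D_j$.
The forms $d\log u_i$ therefore trivialize $\Omega^1_Y(\log D)$.
By Lemma \ref{lem:faces}(2), the forms $d\log x_i$ trivialize the sheaf of logarithmic $1$-forms of the pair $(X, X \setminus T)$.

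Consequently the commuting vector fields $x_i \partial/\partial x_i$ are regular on $X$.
As $X$ is compact, they integrate to a holomorphic action of $T$ which extends the translations.
The action map $T \times X \to X$ is holomorphic and rational, so it is a morphism.
Hence $X$ is a toric variety with torus $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
C.~Allday and V.~Puppe,
{\it Cohomological methods in transformation groups},
Cambridge Studies in Advanced Mathematics, {\bf 32}, Cambridge Univ. Press, 1993.

\bibitem{AB}
M.~F.~Atiyah and R.~Bott,
The Yang--Mills equations over Riemann surfaces,
Philos. Trans. Roy. Soc. London Ser. A {\bf 308} (1983), 523--615.

\bibitem{BT}
J.~Baudin and S.~Tirabassi,
Effective characterization of semi-abelian varieties,
arXiv:2607.20296, 2026.

\bibitem{BBD}
A.~Beilinson, J.~Bernstein and P.~Deligne,
Faisceaux pervers,
Ast\'erisque {\bf 100} (1982).

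\bibitem{Cat}
F.~Catanese,
Topological methods in moduli theory,
Bull. Math. Sci. {\bf 5} (2015), 287--449.

\bibitem{DJL}
O.~Debarre, Z.~Jiang and M.~Lahoz,
Rational cohomology tori, with an appendix by W.~Sawin,
Geom. Topol. {\bf 21} (2017), 1095--1130.

\bibitem{Du}
J.~Duflot,
Smooth toral actions,
Topology {\bf 22} (1983), 253--265.

\bibitem{Fuj}
O.~Fujino,
On quasi-Albanese maps,
arXiv:2402.04595, 2024.

\bibitem{Ful}
W.~Fulton,
{\it Introduction to toric varieties},
Annals of Mathematics Studies, {\bf 131}, Princeton Univ. Press, 1993.

\bibitem{GL}
O.~Gabber and F.~Loeser,
Faisceaux pervers $\ell$-adiques sur un tore,
Duke Math. J. {\bf 83} (1996), 501--606.

\bibitem{IK}
H.~Ishida and Y.~Karshon,
Completely integrable torus actions on complex manifolds with fixed points,
Math. Res. Lett. {\bf 19} (2012), 1283--1295.

\bibitem{Je}
Z.~Jelonek,
A hypersurface which has the Abhyankar--Moh property,
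Math. Ann. {\bf 308} (1997), 73--84.

\bibitem{KS}
H.~Kraft and I.~Stampfli,
On automorphisms of the affine Cremona group,
Ann. Inst. Fourier {\bf 63} (2013), 1137--1148.

\bibitem{Kr}
T.~Kr\"amer,
Perverse sheaves on semiabelian varieties,
Rend. Semin. Mat. Univ. Padova {\bf 132} (2014), 83--102.

\bibitem{KW}
T.~Kr\"amer and R.~Weissauer,
Vanishing theorems for constructible sheaves on abelian varieties,
J. Algebraic Geom. {\bf 24} (2015), 531--568.

\bibitem{LMW19}
Y.~Liu, L.~Maxim and B.~Wang,
Generic vanishing for semi-abelian varieties and integral Alexander modules,
Math. Z. {\bf 293} (2019), 629--645.

\bibitem{LMW20}
Y.~Liu, L.~Maxim and B.~Wang,
Perverse sheaves on semi-abelian varieties -- a survey of properties and applications,
Eur. J. Math. {\bf 6} (2020), 977--997; arXiv:1902.05430.

\bibitem{LMW21}
Y.~Liu, L.~Maxim and B.~Wang,
Perverse sheaves on semi-abelian varieties,
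Selecta Math. (N.S.) {\bf 27} (2021); arXiv:1804.05014.

\bibitem{MP}
M.~Masuda and T.~Panov,
On the cohomology of torus manifolds,
Osaka J. Math. {\bf 43} (2006), 711--746.

\end{thebibliography}
\end{document}
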